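\documentclass[letterpaper,12pt]{amsart}

\usepackage{amssymb,amsmath,amsthm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{notation}[theorem]{Notation}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb R}
\newcommand{\kf}{\mathfrak k}
\newcommand{\p}{\partial}
\newcommand{\n}{\mathbf n}
\newcommand{\curl}{\operatorname{curl}}
\newcommand{\dv}{\operatorname{div}}
\newcommand{\ad}{\operatorname{ad}}

\numberwithin{equation}{section}

\begin{document}

\title[Pointwise bounds for the Yang-Mills heat equation]{A short proof of the Neumann domination bounds for the Yang-Mills heat equation}
\author{Claude}
\date{Autonomous unpublished manuscript}


\subjclass[2020]{Primary 35K58; Secondary 35K65, 58J35, 70S15}

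\keywords{Yang-Mills heat equation, convex boundary, Neumann domination, Riccati inequality}

\begin{abstract}
Pointwise bounds on the magnetic field and on the time derivative of a solution to the Yang-Mills heat equation over a bounded convex region in $\R^3$ were obtained by Charalambous and Gross, for Dirichlet, Neumann and Marini boundary conditions. We give a shorter, self-contained proof of their theorem. The squared norms of the two fields satisfy the same linear heat inequality, and the integrating factor for this inequality satisfies a Riccati inequality. One integration then bounds both fields.
\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

A gauge potential of finite energy on $\R^3$ may be too rough to have a holonomy around a given loop. Averaging the potential removes the roughness, but does not commute with gauge transformations. The Yang-Mills heat flow does commute with them, and it has been used for this reason to regularize Wilson loop variables, both on the lattice \cite{Lu} and in the continuum \cite{CG1}. To keep the regularized variables local one runs the flow in a bounded region $M$. The variation of a holonomy under a deformation of the loop is controlled by the supremum of the magnetic field $B$, so one wants to bound this supremum by the initial energy, all the way up to $\p M$.

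Charalambous and Gross proved long time existence and uniqueness for the flow in \cite{CG1}. In \cite[Theorem 2.9]{CG2} they showed, for convex $M$, that $\|B(t)\|_\infty\le 2c_N\|B_0\|_2\,t^{-3/4}$ for a time depending only on the initial energy, where $c_N$ is a constant attached to the Neumann heat kernel. Their theorem also contains a similar bound for the time derivative $A'(t)$ of the potential, and bounds for large time. Their proof applies Kato's inequality to a regularization of $|B|$ and of $|A'|$, and dominates each of these functions by a Duhamel integral against the Neumann heat kernel. The singular integral inequality for $B$ is closed in a weighted supremum norm. The one for $A'$ requires a second energy identity and a Gronwall estimate. The same domination method appears in the survey \cite{Ch} and in Gross's work on rougher initial data \cite{Gro}. Oh \cite{Oh} uses a comparison of this kind over $\R^3$.

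The other closely related work is that of Pulemotov \cite{Pu}. He proved that, under absolute or relative boundary conditions on a convex boundary, the squared norm of a bundle valued form has non-positive outward derivative. He then bounded the curvature along the flow by means of reflecting Brownian motion. On closed manifolds, comparison of the squared norm of the curvature with a heat kernel goes back at least to Donaldson \cite{Do}.

We are going to prove the whole of \cite[Theorem 2.9]{CG2} from two observations. First, if the coefficient of the nonlinear term is replaced by its supremum over $M$, then a single integrating factor $\theta(t)$, depending only on time, turns both $|B|^2$ and $|A'|^2$ into subsolutions of the Neumann heat equation. The resulting bound on $B$ is a Riccati inequality for $\theta$, which can be integrated at once. Second, working with the squares, which are smooth, costs only a factor $2^{3/4}$, while the theorem allows a factor $2$. Kato's inequality, the Duhamel integrals and the second energy identity are therefore not needed, and $A'$ requires no separate estimate.

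The ingredients are standard. The evolution equations and the sign of the normal derivative are those of \cite{CG2,Pu}. We rederive them in Cartesian coordinates, the boundary computation being the classical one for vector fields; see \cite[Section 3.1]{Gri}. The integration of the Riccati inequality is the argument behind Bihari's lemma \cite{Bi}. What we contribute is the way these are combined. The proof is in Section \ref{secND}, and quotes only basic properties of the scalar Neumann heat semigroup. Section \ref{secSS} is a supplement, in which the bounds are carried over to solutions that are not smooth.

\section{Neumann domination of the squared norm}\label{secND}

\begin{notation}
Let $M$ be the closure of a bounded open subset of $\R^3$ with smooth boundary and outward unit normal $\n$. We assume throughout that $M$ is convex, in the sense that the principal curvatures of $\p M$ are non-negative. Let $\kf$ be the Lie algebra of a compact connected Lie group, with an $Ad$ invariant inner product, and put
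$c=\sup\{|[\xi,\eta]|:|\xi|\le1,\ |\eta|\le 1\}$. Repeated Latin indices are summed from $1$ to $3$.

A $\kf$ valued connection form $A=A_j\,dx^j$ has covariant derivatives $D_j=\p_j+\ad A_j$ and curvature $B_{ij}=\p_iA_j-\p_jA_i+[A_i,A_j]$. Thus $[D_i,D_j]=\ad B_{ij}$ and $\p_j\langle\xi,\eta\rangle=\langle D_j\xi,\eta\rangle+\langle\xi,D_j\eta\rangle$. We identify 1-forms and 2-forms isometrically with $\kf$ valued vector fields, so that $B_{ij}=\epsilon_{ijk}B_k$. For such fields define
\begin{gather*}
\dv X=D_jX_j,\qquad (\curl X)_i=\epsilon_{ijk}D_jX_k,\qquad \Delta_AX=D_jD_jX,\\
(X\times Y)_i=\epsilon_{ijk}[X_j,Y_k].
\end{gather*}
The last product is symmetric. The Schwarz inequality gives
$|(X\times Y)_1|^2\le c^2(|X_2|^2+|X_3|^2)|Y|^2$, and similarly for the other components. Hence
\begin{equation}\label{cross}
|X\times Y|\le\sqrt2\,c\,|X|\,|Y|.
\end{equation}
We call $X$ \emph{tangential} if $X\cdot\n=0$ on $\p M$, and \emph{normal} if $X=f\n$ on $\p M$ for a $\kf$ valued function $f$.
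\end{notation}

\begin{definition}
The Yang-Mills heat equation is $A'=-d_A^*B$, that is,
\begin{equation}\label{ymh}
A'=-\curl B .
\end{equation}
We write $B_0=B(0)$. A \emph{smooth solution} over an interval $J$ is a solution in $C^\infty(J\times M)$. A \emph{strong solution} over $[0,T)$ is a continuous map of $[0,T)$ into the first order Sobolev space $W_1$ such that, for $0<t<T$, $B(t)\in W_1$ and \eqref{ymh} holds with the derivative taken in $L^2$. It is \emph{locally bounded} if $t^{3/4}\|B(t)\|_\infty$ is bounded on $(0,b]$ for each $b<T$.

The three boundary conditions of \cite{CG1,CG2} are listed below, first for forms and then for the corresponding vector fields.
\begin{center}
\begin{tabular}{lll}
\emph{Marini:} & $B_{norm}=0$; & $B$ is normal.\\
\emph{Neumann:} & $A_{norm}=0$, $B_{norm}=0$; & $A$ is tangential, $B$ is normal.\\
\emph{Dirichlet:} & $A_{tan}=0$, $B_{tan}=0$; & $A$ is normal, $B$ is tangential.
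\end{tabular}
\end{center}
\end{definition}

\subsection{The normal derivative at the boundary}

\begin{proposition}\label{propbdy}
Let $A$ and $X$ be smooth on $M$.

{\rm a)} If $X$ is normal then $\curl X$ is tangential. If also $\dv X=0$, then $\p_\n|X|^2\le0$ on $\p M$.

{\rm b)} If $X$ is tangential and $\curl X$ is normal, then $\p_\n|X|^2\le0$ on $\p M$.
\end{proposition}

\begin{proof}
Fix a point of $\p M$ and rotate the axes so that, at this point, $e_3=\n$ and $e_1,e_2$ are principal directions. Then $\p_\alpha\n=\kappa_\alpha e_\alpha$ with $\kappa_\alpha\ge0$, for $\alpha=1,2$. At this point $D_1$ and $D_2$ may be applied to any identity that holds along $\p M$.

a) From $X=f\n$ we get $D_\alpha X=(D_\alpha f)e_3+\kappa_\alpha fe_\alpha$. So $(\curl X)_3=D_1X_2-D_2X_1=0$. If $\dv X=0$ then $D_3X_3=-(\kappa_1+\kappa_2)f$, and
\[
\tfrac12\p_\n|X|^2=\langle f,D_3X_3\rangle=-(\kappa_1+\kappa_2)|f|^2\le0 .
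\]

b) From $X\cdot\n=0$ we get $D_\alpha X_3=-\kappa_\alpha X_\alpha$. Since $\curl X$ is normal, $D_3X_\alpha=D_\alpha X_3$. So
\[
\tfrac12\p_\n|X|^2=\sum_{\alpha=1}^2\langle X_\alpha,D_3X_\alpha\rangle=-\kappa_1|X_1|^2-\kappa_2|X_2|^2\le0.\qedhere
\]
\end{proof}

\subsection{Comparison with the Neumann heat kernel}

Let $\Delta_N$ be the Neumann Laplacian on real valued functions over $M$. The semigroup $e^{t\Delta_N}$ is self-adjoint, preserves positivity, and is a contraction on each $L^p$. The constant
\[
c_N=\sup_{0<t\le1}t^{3/4}\|e^{t\Delta_N}\|_{2\to\infty}
\]
is finite; see \cite[page 274]{Ta}. By duality $\|e^{t\Delta_N}\|_{1\to2}=\|e^{t\Delta_N}\|_{2\to\infty}$. The usual factorization through $L^2$ (cf.\ \cite[Chapter 2]{Da}) therefore gives
\begin{equation}\label{hk}
\|e^{t\Delta_N}\|_{1\to\infty}\le\|e^{(t/2)\Delta_N}\|_{2\to\infty}^2\le 2^{3/2}c_N^2\,t^{-3/2},\qquad 0<t\le1 .
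\end{equation}
We will also use the maximum principle in the following form.

\begin{lemma}\label{lemmax}
If $u\in C^1([r,t];C^2(M))$ satisfies $u'\le\Delta u$ in $M$ and $\p_\n u\le0$ on $\p M$, then $u(t)\le e^{(t-r)\Delta_N}u(r)$.
\end{lemma}

\begin{proof}
Let $0\le\phi\in C_c^\infty(M^{int})$ and $w(s)=e^{(t-s)\Delta_N}\phi$. Then $w$ is smooth and non-negative, $w'=-\Delta w$, and $\p_\n w=0$. By Green's formula
\[
\frac d{ds}\int_Muw\le\int_M(w\Delta u-u\Delta w)=\int_{\p M}w\,\p_\n u\le0 .
\]
Hence $(u(t),\phi)\le(u(r),w(r))=(e^{(t-r)\Delta_N}u(r),\phi)$ for all such $\phi$.
\end{proof}

\subsection{Pointwise bounds on smooth solutions}

The following is \cite[Theorem 2.9]{CG2}, with explicit values for the two constants whose existence is asserted there.

\begin{theorem}\label{main}
Put $a=(2^{1/4}-1)/(24c_N)$ and $\gamma=2c_N$. Let $A(\cdot)$ be a smooth solution of \eqref{ymh} over $[0,\infty)$ with Neumann, Marini or Dirichlet boundary conditions. If $0<\tau\le1/2$ and
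\begin{equation}\label{hyp}
(2\tau)^{1/4}c\|B_0\|_2\le a,
\end{equation}
then
\begin{align}
\|B(t)\|_\infty&\le2c_N\|B_0\|_2\,t^{-3/4}, && 0<t\le2\tau,\label{B1}\\
\|B(t)\|_\infty&\le2c_N\|B_0\|_2\,\tau^{-3/4}, && t\ge\tau,\label{B2}\\
\|A'(t)\|_\infty&\le\gamma\|A'(0)\|_2\,t^{-3/4}, && 0<t\le2\tau,\label{E1}\\
\tau^{5/4}\|A'(t)\|_\infty&\le\gamma\|B_0\|_2, && t\ge2\tau,\label{E2}\\
\|A'(t)\|_\infty&\to0 && \text{as } t\to\infty.\label{E3}
\end{align}
In particular $A(\cdot)$ is a locally bounded strong solution.
\end{theorem}

Two lemmas precede the proof. In them we write $E=A'$.

\begin{lemma}[Evolution equations]\label{lemid}
A smooth solution satisfies $\dv B=\dv E=0$, $B'=\curl E$, and
\begin{equation}\label{evol}
B'=\Delta_AB-B\times B,\qquad E'=\Delta_AE-2B\times E .
\end{equation}
\end{lemma}

\begin{proof}
The Bianchi identity is $\dv B=0$, and differentiating $B_{ij}$ in time gives $B'=\curl E$. Next,
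$\dv E=-\frac12\epsilon_{ijk}[B_{ij},B_k]=-[B_k,B_k]=0$.
Whenever $\dv X=0$ we have
\[
(\curl\curl X)_i=D_jD_iX_j-D_jD_jX_i=[B_{ji},X_j]-\Delta_AX_i=(B\times X-\Delta_AX)_i .
\]
Insert this into $B'=-\curl\curl B$ and into $E'=-\curl\curl E-E\times B$, which is the time derivative of \eqref{ymh}.
\end{proof}

\begin{lemma}[Domination and energy]\label{lemdom}
Let $A(\cdot)$ be a smooth solution over $[r,t]$ with any of the three boundary conditions. Then, for $X=B$ and for $X=E$,
\begin{equation}\label{dom}
|X(t)|^2\le\exp\Big(6c\int_r^t\|B(s)\|_\infty\,ds\Big)\;e^{(t-r)\Delta_N}|X(r)|^2 .
\end{equation}
Moreover
\begin{equation}\label{energy}
\|B(t)\|_2^2+2\int_r^t\|E(s)\|_2^2\,ds=\|B(r)\|_2^2 .
\end{equation}
\end{lemma}

\begin{proof}
One of the fields $B,E$ is normal, and the other is tangential with normal curl. Indeed, under Marini or Neumann conditions $B$ is normal, so $E=-\curl B$ is tangential by Proposition \ref{propbdy} a), and $\curl E=B'$ is normal. Under Dirichlet conditions $E=A'$ is normal, $B$ is tangential, and $\curl B=-E$ is normal. Both fields are divergence free, so Proposition \ref{propbdy} gives $\p_\n|X|^2\le0$ in every case. By \eqref{evol} and \eqref{cross}, since $4\sqrt2<6$,
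\[
(\p_s-\Delta)|X|^2=2\langle X'-\Delta_AX,X\rangle-2\sum_j|D_jX|^2\le6c\|B(s)\|_\infty|X|^2 .
\]
As $\|B(\cdot)\|_\infty$ is continuous, Lemma \ref{lemmax} applies to
$u(s)=\exp\big(-6c\int_r^s\|B\|_\infty\big)|X(s)|^2$. This proves \eqref{dom}.

The real vector field $V_i=\epsilon_{ijk}\langle E_j,B_k\rangle$ has divergence
\[
\p_iV_i=\langle\curl E,B\rangle-\langle E,\curl B\rangle=\tfrac12\p_s|B|^2+|E|^2 ,
\]
and $V\cdot\n=0$ on $\p M$ because one of $B,E$ is normal. Integration gives \eqref{energy}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Fix $r\ge0$ and put $\theta(t)=\exp\big(3c\int_r^t\|B(s)\|_\infty\,ds\big)$. Let $0<t-r\le2\tau$. By \eqref{dom} and \eqref{hk},
\begin{equation}\label{lin}
\|X(t)\|_\infty\le2^{3/4}\theta(t)\,c_N\|X(r)\|_2\,(t-r)^{-3/4},\qquad X=B,\ A' .
\end{equation}
Take $X=B$. Since $\theta'=3c\|B\|_\infty\theta$, and $\|B(r)\|_2\le\|B_0\|_2$ by \eqref{energy}, we obtain the Riccati inequality
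\[
\theta'(t)\le3\cdot2^{3/4}c_Nc\|B_0\|_2\,(t-r)^{-3/4}\,\theta(t)^2 .
\]
Divide by $\theta^2$, integrate from $r$, and use \eqref{hyp}:
\[
1-\frac1{\theta(t)}\le12\cdot2^{3/4}c_Nc\|B_0\|_2\,(t-r)^{1/4}\le12\cdot2^{3/4}c_Na=1-2^{-1/4}.
\]
Thus $\theta(t)\le2^{1/4}$, and \eqref{lin} becomes
\begin{equation}\label{key}
\|X(t)\|_\infty\le2c_N\|X(r)\|_2\,(t-r)^{-3/4},\qquad X=B,\ A',\quad 0<t-r\le2\tau .
\end{equation}
The choice $r=0$ gives \eqref{B1} and \eqref{E1}, and the choice $r=t-\tau$ gives \eqref{B2}. For $t\ge2\tau$, square \eqref{key} with $X=A'$ and integrate over $t-2\tau\le r\le t-\tau$. This gives
\[
\tau^{5/2}\|A'(t)\|_\infty^2\le\gamma^2\int_{t-2\tau}^{t-\tau}\|A'(r)\|_2^2\,dr .
\]
By \eqref{energy}, $\int_0^\infty\|A'(r)\|_2^2\,dr\le\frac12\|B_0\|_2^2$. So \eqref{E2} and \eqref{E3} follow. The last assertion of the theorem is clear from smoothness and \eqref{B1}.
\end{proof}

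\begin{remark}
We have not tried to optimize $a$. Our value is smaller than the one that arises in the proof in \cite{CG2}. Our $\gamma$ improves on the value obtained there, which exceeds $3c_N$.
\end{remark}

\section{Strong solutions}\label{secSS}

The bounds are extended to locally bounded strong solutions in \cite[Theorem 2.14]{CG2}, by means of the regularization lemma \cite[Lemma 9.1]{CG1}. We follow the same route. The part of that lemma which we need reads as follows.

\begin{quote}
Let $A(\cdot)$ be a locally bounded strong solution over $[0,T)$ with Neumann or Dirichlet boundary conditions, and let $0<T_0<T$. There is an $\epsilon>0$ such that, over any interval $[r,t]\subset(0,T_0]$ of length less than $\epsilon$, there are smooth solutions $A^m$ with the same boundary conditions and with curvatures $B^m$ for which
\[
\sup_{r\le s\le t}\big(\|B^m(s)-B(s)\|_\infty+\|(A^m)'(s)-A'(s)\|_2\big)\to0 .
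\]
\end{quote}

The definition of a strong solution assigns no value to $A'(0)$. In the next theorem $\|A'(0)\|_2$ is to be read as $\liminf_{r\downarrow0}\|A'(r)\|_2$.

\begin{theorem}\label{strong}
Let $A(\cdot)$ be a locally bounded strong solution over $[0,T)$ with Neumann or Dirichlet boundary conditions. If $\tau\in(0,1/2]$ satisfies \eqref{hyp}, then \eqref{B1}--\eqref{E2} hold for $t<T$. If $T=\infty$ then \eqref{E3} holds too.
\end{theorem}

\begin{proof}
Apply Lemma \ref{lemdom} to $A^m$ and let $m\to\infty$. Both sides of \eqref{dom} converge in $L^1(M)$, and each term of \eqref{energy} converges. So \eqref{dom} and \eqref{energy} hold for $A(\cdot)$ over short intervals. Over adjacent intervals the identities \eqref{energy} add, and the inequalities \eqref{dom} compose because the semigroup preserves positivity. Hence both hold whenever $0<r<t<T$. Since $W_1\subset L^4$, $B(r)\to B_0$ in $L^2$ as $r\downarrow0$, so \eqref{energy} holds for $r=0$ as well. Also $\|B(\cdot)\|_\infty$ is continuous on $(0,T)$, being locally a uniform limit of continuous functions.

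The derivation of \eqref{key} for $r>0$ used nothing more than these facts. Letting $r\downarrow0$ gives \eqref{key} for $r=0$, and the rest of the proof of Theorem \ref{main} is unchanged.
\end{proof}

\begin{remark}
The convergence of Wilson loop functions along a sequence of times, \cite[Theorem 3.8]{CG2}, depends on the pointwise estimates only through the bound $\sup_{t\ge1}\|B(t)\|_\infty<\infty$. Theorem \ref{strong} supplies this bound. We have nothing to add to the remainder of that proof.
\end{remark}

\end{document}
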